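\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Orm}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\R{\rm P}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\glf}{\mathfrak{gl}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Symmetry breaking over projective spaces via moments]
{Symmetry breaking over real projective spaces via moments}
\author{Claude}
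\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frahm and Weiske classified the $\GL(n,\R)$-intertwining operators from sections
of a line bundle over $\RP^n$ to sections of a line bundle over $\RP^{n-1}$, and
showed that the smooth and the algebraic problem have the same solutions. We give
a short proof that treats both problems at once. An operator is determined by the
values at one point of the images of the monomials. These moments obey a two-term
recurrence, which bounds the multiplicities for all parameters. The bound is
attained by Dirichlet's integral over the sphere and two explicit derivatives.
\end{abstract}

\maketitle

\section*{Introduction}

Homogeneous functions on $\R^{n+1}\setminus\{0\}$ are sections of a line bundle
over $\RP^n$, and $\GL(n+1,\R)$ acts on them by linear substitutions. Which
operators carry them to homogeneous functions of $n$ variables and commute with
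the subgroup $\GL(n,\R)$? This is a case of the branching problems in Kobayashi's
program \cite{Kob15}, where such maps are called \emph{symmetry breaking
operators}. It was solved by Frahm and Weiske \cite{FW}. In this article we give
an elementary proof of their four main results, Theorems A--D of \cite{FW}, for
all parameters. No statement of \cite{FW} is used.

We begin by recalling these results.

\subsection*{Symmetry breaking operators}
Let $n\geq2$ and $\N=\{0,1,2,\ldots\}$, and embed $G'=\GL(n,\R)$ as the upper
left block of $G=\GL(n+1,\R)$. For $\lambda,\nu\in\C^2$ put
\[
a=\lambda_1+\tfrac{n+1}{2},\qquad b=\nu_1+\tfrac n2,\qquad c=\lambda_2-\nu_2 .
\]
Let $I_a$ be the space of $f\in C^\infty(\R^{n+1}\setminus\{0\})$ with
$f(tx)=|t|^{-a}f(x)$ for all $t\in\R^\times$, and let
$J_b\subseteq C^\infty(\R^n\setminus\{0\})$ be defined in the same way with $b$
in place of $a$. The groups $G$ and $G'$ act on these spaces by
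\[
\pi_\lambda(g)f=|\det g|^{\lambda_2-\frac12}f\circ g^{-1},\qquad
\tau_\nu(h)F=|\det h|^{\nu_2-\frac12}F\circ h^{-1}.
\]
Restriction to the unit sphere identifies $I_a$ with $C^\infty(\RP^n)$ and $J_b$
with $C^\infty(\RP^{n-1})$, and turns $\pi_\lambda,\tau_\nu$ into the
representations so named in \cite{FW}. Holomorphic dependence on parameters
always refers to this identification. We write $H^\infty(\lambda,\nu)$ for the
space of continuous $G'$-intertwining operators $I_a\to J_b$.

The answer involves the three conditions
\[
\text{(I)}\ \ c=0,\qquad\quad
\text{(II)}\ \ b=0\text{ and }c=-1,\qquad\quad
\text{(III)}\ \ n=2\text{ and }b=c+1,
\]
which are not mutually exclusive, and the set
$L=\{(a,b):b\in-2\N,\ a-b\in-2\N\}$.

\begin{theoremalph}[Multiplicities]\label{thm:A}
If none of {\rm(I)}, {\rm(II)}, {\rm(III)} holds, then
$H^\infty(\lambda,\nu)=\{0\}$. If {\rm(I)} holds and $(a,b)\in L$, then
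$\dim H^\infty(\lambda,\nu)=2$. In all other cases
$\dim H^\infty(\lambda,\nu)=1$.
\end{theoremalph}

For $f\in I_a$ and a unit vector $y\in\R^n$ consider the following integrals over
spheres with their Euclidean measures, each extended to a function of $y$
homogeneous of degree $-b$:
\begin{align*}
Af(y)&=\frac{1}{2\Gamma(\frac b2)\Gamma(\frac{a-b}2)}\int_{S^1}
|\omega_1|^{b-1}|\omega_2|^{a-b-1}f(\omega_1y,\omega_2)\,d\omega,\\
Bf(y)&=\frac{1}{2\Gamma(\frac{a-n}2)}\int_{S^n}
|\omega_{n+1}|^{a-n-1}f(\omega)\,d\omega&&(b=0),\\
Cf(y)&=\frac{1}{2\Gamma(\frac{1-b}2)\Gamma(\frac{a+b-2}2)}\int_{S^2}
|y_1\omega_2-y_2\omega_1|^{-b}|\omega_3|^{a+b-3}f(\omega)\,d\omega&&(n=2).
\end{align*}
They converge when all exponents have real part $>-1$. For $j,N\in\N$ and
$y\in\R^n\setminus\{0\}$ put
\[
A^{(1)}f(y)=\partial_t^{2j}f(ty,1)\big|_{t=0}\quad(b=-2j),\qquad
A^{(2)}f(y)=\partial_t^{2N}f(y,t)\big|_{t=0}\quad(a-b=-2N).
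\]

\begin{theoremalph}[Symmetry breaking operators]\label{thm:B}
The families $A$, $B$, $C$ extend to entire functions of their parameters. The
operators $B$ and $C$ are never zero, and $A=0$ exactly for $(a,b)\in L$.
Moreover,
\[
H^\infty(\lambda,\nu)=
\begin{cases}
\C A&\text{in case {\rm(I)} if }(a,b)\notin L,\\
\C A^{(1)}\oplus\C A^{(2)}&\text{in case {\rm(I)} if }(a,b)\in L,\\
\C B&\text{in case {\rm(II)}},\\
\C C&\text{in case {\rm(III)}}.
\end{cases}
\]
\end{theoremalph}

\begin{theoremalph}[Residue formulas]\label{thm:C}
We have
\[
A=\frac{(-1)^jj!}{(2j)!\,\Gamma(\frac{a-b}2)}A^{(1)}\quad(b=-2j),\qquad
A=\frac{(-1)^NN!}{(2N)!\,\Gamma(\frac b2)}A^{(2)}\quad(a-b=-2N).
\]
If $n=2$, then $A=\pi^{-1/2}C$ for $b=1$ and $B=\pi^{1/2}C$ for $b=0$.
\end{theoremalph}

\subsection*{Algebraic symmetry breaking operators}
Put $r=|x|$. The $\Orm(n+1)$-finite vectors of $I_a$ form the dense subspace
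$I_a^\alg\cong\C[\RP^n]$ spanned by the functions $x^\beta r^{-a-|\beta|}$, where
$\beta\in\N^{n+1}$ and $|\beta|=\sum_i\beta_i$ is even. Define $J_b^\alg$
likewise, and let
\[
H^\alg(\lambda,\nu)=\Hom_{(\glf(n,\R),\Orm(n))}(I_a^\alg,J_b^\alg).
\]
No continuity is required here. For the role of $\Orm(n)$ see
Remark~\ref{rem:On}. An element of $H^\infty(\lambda,\nu)$ sends $\Orm(n)$-finite
vectors to $\Orm(n)$-finite vectors, so restriction gives a map
$H^\infty(\lambda,\nu)\to H^\alg(\lambda,\nu)$. By density it is injective.

\begin{theoremalph}[Automatic continuity]\label{thm:D}
For all $\lambda,\nu\in\C^2$, each element of $H^\alg(\lambda,\nu)$ is the
restriction of a unique element of $H^\infty(\lambda,\nu)$.
\end{theoremalph}

\subsection*{Relation to earlier work}
The proof in \cite{FW} consists of two classifications. The smooth one follows
Kobayashi--Speh \cite{KS}: it lists the orbits of a parabolic subgroup of $G'$ on
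$\RP^n$, finds the invariant distributions on two charts, and glues them. The
algebraic one, which confirms a case of a conjecture of Kobayashi \cite{Kob14},
extends the spectrum generating method of \cite{BOO,FO} to reductive groups. It
computes structure constants from Gegenbauer polynomials and then analyses four
recurrences, of three or four terms each, in eight subcases. Later Kubo
\cite{Kub} used the F-method to classify the differential symmetry breaking
operators, allowing vector bundles over $\RP^{n-1}$. We know of no other proof of
the full classification.

We work with monomials in place of spherical harmonics. The diagonal matrices
then give a recurrence with only two terms, and the off-diagonal matrices give a
vanishing condition. These yield the upper bound for $\dim H^\alg(\lambda,\nu)$
in about a page, and no classification of distributions is needed. The
recurrence is the one satisfied by Dirichlet's integral, and accordingly $A$, $B$
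and $C$ turn out to be specializations of one family.

Several ingredients are not ours. The operators and their normalizations are
those of \cite{FW}, and so is the idea of bounding $\dim H^\alg$ from below by
smooth operators. Evaluation at a base point is Frobenius reciprocity, cf.\
\cite[Proposition 3.2]{KS}. Pairing homogeneous distributions by means of a
cutoff is standard \cite[Section 3.2]{Hor}, and the continuation of Dirichlet's
integral in its parameters is familiar from Carlson's Dirichlet averages
\cite{Car}. We do not treat the supplementary results of \cite{FW} on individual
$K$-types and on composition factors.

\subsection*{Structure of this article}
Section~\ref{sec:general} passes from operators to functionals. In
Section~\ref{sec:smooth} we construct the operators. In Section~\ref{sec:alg} we
show that there are no others and deduce Theorems~\ref{thm:A}--\ref{thm:D}. The
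appendix states the facts on the distributions $|t|^{z-1}$ that we quote.

\section{Symmetry breaking operators and functionals}\label{sec:general}

The intertwining property of an operator $T$ reads
\begin{equation}\label{eq:int}
T(f\circ h)=|\det h|^c\,(Tf)\circ h\qquad(h\in G').
\end{equation}
We study $T$ through the functional $f\mapsto Tf(e_1)$, where $e_1,e_2,\ldots$
are the standard basis vectors.

\subsection{Smooth operators}
Let $P'\subseteq G'$ be the stabilizer of the line $\R e_1$, so that
$pe_1=p_{11}e_1$ for $p\in P'$.

\begin{lemma}\label{lem:frob}
Let $u$ be a continuous functional on $I_a$ with
$u(f\circ p)=|p_{11}|^{-b}|\det p|^c\,u(f)$ for all $p\in P'$. Then
$Tf(he_1)=|\det h|^{-c}u(f\circ h)$, $h\in G'$, defines an operator
$T\in H^\infty(\lambda,\nu)$.
\end{lemma}

\begin{proof}
Since $u$ is a distribution on $\RP^n$, the function
$\Phi(h)=|\det h|^{-c}u(f\circ h)$ is smooth, and $f\mapsto\Phi$ is continuous
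from $I_a$ to $C^\infty(G')$. We have $\Phi(hp)=|p_{11}|^{-b}\Phi(h)$, so $\Phi$
descends along the submersion $h\mapsto he_1$ to an element of $J_b$. Replacing
$f$ by $f\circ g$ replaces $\Phi(h)$ by $|\det g|^c\Phi(gh)$, which is
\eqref{eq:int}.
\end{proof}

\subsection{Algebraic operators}
To $(\lambda,\nu)$ we attach the vector
\begin{equation}\label{eq:s}
s=(s_1,\ldots,s_{n+1})=(b-c,\,-c,\ldots,-c,\,a-b+nc),\qquad
s_1+\cdots+s_{n+1}=a .
\end{equation}

\begin{lemma}\label{lem:u}
Let $T\in H^\alg(\lambda,\nu)$ and $u(f)=Tf(e_1)$. Then $u$ determines $T$, and
$u(x^\beta r^{-a-|\beta|})=0$ if some $\beta_i$ is odd. Further, for
$f\in I_a^\alg$,
\begin{align}
u(x_i\partial_if)&=-s_i\,u(f)&&(1\leq i\leq n+1),\label{eq:diag}\\
u(x_i\partial_jf)&=0&&(2\leq i\leq n,\ 1\leq j\leq n,\ j\neq i).\label{eq:off}
\end{align}
\end{lemma}

\begin{proof}
For $h\in\Orm(n)$ we have $Tf(he_1)=u(f\circ h)$, so $u$ determines $Tf$ on the
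unit sphere and hence everywhere. If some $\beta_i$ is odd, then at least two are,
and we may assume $i\leq n$. The reflection $x_i\mapsto-x_i$ lies in $\Orm(n)$ and
changes the sign of $x^\beta r^{-a-|\beta|}$. It also preserves $u$, because it
sends $e_1$ to $\pm e_1$ and $Tf$ is even. This proves the vanishing statement.

The infinitesimal form of \eqref{eq:int} is
\[
T(x_i\partial_jf)=(y_i\partial_j+c\,\delta_{ij})Tf\qquad(1\leq i,j\leq n).
\]
Evaluate at $y=e_1$. There $y_i=0$ for $i\geq2$, and
$\partial_1Tf(e_1)=-b\,Tf(e_1)$ by homogeneity. This gives \eqref{eq:off}, and
\eqref{eq:diag} for $i\leq n$. The case $i=n+1$ follows from Euler's identity
$\sum_ix_i\partial_if=-af$.
\end{proof}

For $\alpha\in\N^{n+1}$ we put
\[
f_\alpha=x^{2\alpha}r^{-a-2|\alpha|},\qquad m(\alpha)=Tf_\alpha(e_1),
\]
and call the numbers $m(\alpha)$ the \emph{moments} of $T$. By Lemma~\ref{lem:u},
an operator $T\in H^\alg(\lambda,\nu)$ is determined by its moments.

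\section{Smooth symmetry breaking: construction of the operators}
\label{sec:smooth}

\subsection{Dirichlet's integral}
Call $\kappa\in C_c^\infty(\R^{n+1}\setminus\{0\})$ a \emph{cutoff} if
$\int_0^\infty\kappa(tx)\frac{dt}t=1$ for all $x\neq0$. Radial cutoffs exist, and
if $\kappa$ is a cutoff then so is $\kappa\circ g$ for $g\in G$. Let
$\chi_z(t)=|t|^{z-1}/\Gamma(\frac z2)$ be the entire family of distributions from
Appendix~\ref{app}. For any $s\in\C^{n+1}$ with sum $a$, define a continuous
functional on $I_a$ by
\[
u_s(f)=\tfrac12\langle K_s,\kappa f\rangle,\qquad
K_s(x)=\chi_{s_1}(x_1)\cdots\chi_{s_{n+1}}(x_{n+1}).
\]
As a functional on $C^\infty(\RP^n)$ it is entire in $s$. Below,
$(z)_k=z(z+1)\cdots(z+k-1)$.

\begin{lemma}\label{lem:dir}
The functional $u_s$ does not depend on $\kappa$, and
\begin{equation}\label{eq:dir}
u_s(f_\alpha)=\frac{(\frac{s_1}2)_{\alpha_1}\cdots
(\frac{s_{n+1}}2)_{\alpha_{n+1}}}{\Gamma(\frac a2+|\alpha|)} .
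\end{equation}
It is zero if and only if $s_i\in-2\N$ for all $i$.
\end{lemma}

\begin{proof}
For the first two claims we may assume $\Re s_i>0$ for all $i$, by analytic
continuation. Then $K_sf$ is a locally integrable function away from $0$,
homogeneous of degree $-n-1$. Polar coordinates give
$u_s(f)=\frac12\int_{S^n}K_sf\,d\omega$, which does not involve $\kappa$. The
integral $\int K_s(x)x^{2\alpha}e^{-r^2}dx$ equals
$\prod_i(\frac{s_i}2)_{\alpha_i}$ in Cartesian coordinates and
$\Gamma(\frac a2+|\alpha|)u_s(f_\alpha)$ in polar coordinates. This is
\eqref{eq:dir}.

If all $s_i$ lie in $-2\N$, then $K_s$ is supported at the origin, so $u_s=0$. If
$s_i\notin-2\N$, then $u_s(f_{ke_i})\neq0$ for large $k$ by \eqref{eq:dir}.
\end{proof}

\subsection{The integral operators}
From now on $s$ is given by \eqref{eq:s}. As $\chi_0=\delta$ and
$\chi_1=\pi^{-1/2}$, the three cases are as follows:
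\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
&s&K_s\\\hline
\text{(I)}&(b,0,\ldots,0,a-b)&
\chi_b(x_1)\,\delta(x_2,\ldots,x_n)\,\chi_{a-b}(x_{n+1})\\
\text{(II)}&(1,\ldots,1,a-n)&\pi^{-n/2}\chi_{a-n}(x_{n+1})\\
\text{(III)}&(1,1-b,a+b-2)&\pi^{-1/2}\chi_{1-b}(x_2)\,\chi_{a+b-2}(x_3)
\end{array}
\]

\begin{prop}\label{prop:D}
In each of the cases {\rm(I)}, {\rm(II)}, {\rm(III)} there is an operator
$D\in H^\infty(\lambda,\nu)$ with $Df(e_1)=u_s(f)$. It is the entire continuation
of $A$, $\pi^{-n/2}B$, $\pi^{-1/2}C$, respectively. It vanishes if and only if
{\rm(I)} holds and $(a,b)\in L$.
\end{prop}

\begin{proof}
For a test function $\phi$ and $p\in P'$ we claim that
\[
\langle K_s,\phi\circ p\rangle=|p_{11}|^{-b}|\det p|^c\langle K_s,\phi\rangle .
\]
In case (I) only the restriction of $\phi\circ p$ to the $(x_1,x_{n+1})$-plane
matters. There $p$ multiplies $x_1$ by $p_{11}$, which gives the factor
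$|p_{11}|^{-b}$. In case (II), integration over $x_1,\ldots,x_n$ gives
$|\det p|^{-1}$. In case (III) the matrix $p$ is upper triangular, and integrating
first over $x_1$ and then against $\chi_{1-b}(x_2)$ gives
$|p_{11}|^{-1}|p_{22}|^{b-1}=|p_{11}|^{-b}|\det p|^{b-1}$. This proves the claim.
Take $\phi=\kappa f$ and compute $u_s(f\circ p)$ with the cutoff $\kappa\circ p$.
We see that $u_s$ satisfies the hypothesis of Lemma~\ref{lem:frob}, which
provides $D$.

For a unit vector $y=he_1$ with $h\in\Orm(n)$ we have $Df(y)=u_s(f\circ h)$, and
this is entire in the parameters. Suppose they lie in the range where the
integral from the introduction converges. In case (I), polar coordinates in the
$(x_1,x_{n+1})$-plane turn $u_s(f\circ h)$ into $Af(y)$. In cases (II) and (III)
we get $\frac12\int_{S^n}K_s(h^{-1}\omega)f(\omega)\,d\omega$. This equals
$\pi^{-n/2}Bf(y)$, respectively $\pi^{-1/2}Cf(y)$, since for $n=2$ the second
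coordinate of $h^{-1}\omega$ is $\pm(y_1\omega_2-y_2\omega_1)$.

Finally, $D=0$ if and only if $u_s=0$. The last assertion now follows from
Lemma~\ref{lem:dir} and the table.
\end{proof}

\subsection{The two derivatives}

\begin{lemma}\label{lem:der}
Let $c=0$. Whenever they are defined, $A^{(1)}$ and $A^{(2)}$ belong to
$H^\infty(\lambda,\nu)$. For $(a,b)\in L$ they are linearly independent.
\end{lemma}

\begin{proof}
The function $A^{(1)}f$ is a homogeneous polynomial of degree $2j=-b$, and
$A^{(2)}f$ is smooth, even and homogeneous of degree $-a-2N=-b$. Both operators
are continuous. They satisfy \eqref{eq:int} because
$(f\circ h)(y,t)=f(hy,t)$ with $h$ linear. The functionals
$A^{(1)}f(e_1)=\partial_1^{2j}f(e_{n+1})$ and
$A^{(2)}f(e_1)=\partial_{n+1}^{2N}f(e_1)$ are non-zero distributions on $\RP^n$,
supported at two different points.
\end{proof}

\section{Algebraic symmetry breaking: the classification}\label{sec:alg}

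\subsection{Relations between the moments}
Let $T\in H^\alg(\lambda,\nu)$ have moments $m(\alpha)$.

\begin{lemma}\label{lem:rel}
For all $\alpha\in\N^{n+1}$ we have $m(\alpha)=\sum_{i=1}^{n+1}m(\alpha+e_i)$ and
\begin{align}
(a+2|\alpha|)\,m(\alpha+e_i)&=(s_i+2\alpha_i)\,m(\alpha)
&&(1\leq i\leq n+1),\tag{R1}\label{R1}\\
(s_j-1)\,m(\alpha+e_i)&=0
&&(2\leq i\leq n,\ 1\leq j\leq n,\ j\neq i).\tag{R2}\label{R2}
\end{align}
\end{lemma}

\begin{proof}
The first identity holds because $\sum_ix_i^2=r^2$. For the others, apply $u$ to
\begin{align*}
x_i\partial_if_\alpha&=2\alpha_if_\alpha-(a+2|\alpha|)f_{\alpha+e_i},\\
x_i\partial_j\bigl(x_ix_jr^{-2}f_\alpha\bigr)&=(1+x_j\partial_j)f_{\alpha+e_i}
\qquad(j\neq i),
\end{align*}
and use \eqref{eq:diag} and \eqref{eq:off}.
\end{proof}

Fix $k\in\N$ with $\Re a+2k>0$.

\begin{lemma}\label{lem:prop}
Let $1\leq i\leq n+1$ and suppose $m(ke_i)=0$. Then $m(\alpha)=0$ for every
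$\alpha$ with $s_i+2\alpha_i\notin-2\N$.
\end{lemma}

\begin{proof}
If $|\beta|\geq k$, then $a+2|\beta|\neq0$, so by \eqref{R1} the equation
$m(\beta)=0$ implies $m(\beta+e_l)=0$ for every $l$. Starting from $\beta=ke_i$ we
obtain $m(\alpha+ke_i)=0$ for all $\alpha$. Applying \eqref{R1} $k$ times in the
direction $e_i$ gives
\[
\bigl(\tfrac{s_i}2+\alpha_i\bigr)_k\,m(\alpha)
=\bigl(\tfrac a2+|\alpha|\bigr)_k\,m(\alpha+ke_i)=0 .
\]
The factor on the left is non-zero if $s_i+2\alpha_i\notin-2\N$.
\end{proof}

\subsection{Multiplicities between Harish-Chandra modules}

\begin{prop}\label{prop:upper}
The dimension of $H^\alg(\lambda,\nu)$ is at most the number given in
Theorem~\ref{thm:A}.
\end{prop}

\begin{proof}
We first show that $T\neq0$ forces (I), (II) or (III). Assume $c\neq0$ and choose
$\alpha$ with $m(\alpha)\neq0$. If $\alpha_2=0$, then $m(\alpha+e_2)\neq0$ by
\eqref{R1}, because $s_2=-c\neq0$. In any case, some moment of the form
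$m(\beta+e_2)$ is non-zero. Now \eqref{R2} with $i=2$ gives $s_1=1$, that is,
$b=c+1$. For $n=2$ this is (III). For $n\geq3$ it also gives $s_3=1$, that is,
$c=-1$, and we are in case (II).

Next suppose that $s_i\notin-2\N$ for some $i$. Then $s_i+2\alpha_i\notin-2\N$ for
all $\alpha$, so $T\mapsto m(ke_i)$ is injective by Lemma~\ref{lem:prop}, and the
dimension is at most one. By the table in Section~\ref{sec:smooth}, this leaves
only case (I) with $(a,b)\in L$.

In that case we show that $T\mapsto(m(ke_1),m(ke_{n+1}))$ is injective. Suppose
both moments vanish. Since $s_1=b\neq1$, relation \eqref{R2} with $j=1$ gives
$m(\alpha)=0$ unless $\alpha_2=\cdots=\alpha_n=0$. If
$\alpha_2=\cdots=\alpha_n=0$ and $|\alpha|\geq k$, then
\[
(s_1+2\alpha_1)+(s_{n+1}+2\alpha_{n+1})=a+2|\alpha|>0 .
\]
One of the two integers in parentheses is therefore positive, and $m(\alpha)=0$ by
Lemma~\ref{lem:prop}. Thus all moments with $|\alpha|\geq k$ vanish. By
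$m(\alpha)=\sum_im(\alpha+e_i)$ and descending induction on $|\alpha|$, so do the
others.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:D}]
Let $d\in\{0,1,2\}$ be the number given in Theorem~\ref{thm:A}. The assertions on
the continuation and vanishing of $A$, $B$, $C$ are contained in
Proposition~\ref{prop:D}. By that proposition and Lemma~\ref{lem:der}, the
operators listed in Theorem~\ref{thm:B} are $d$ linearly independent elements of
$H^\infty(\lambda,\nu)$. As restriction is injective,
Proposition~\ref{prop:upper} yields
\[
d\leq\dim H^\infty(\lambda,\nu)\leq\dim H^\alg(\lambda,\nu)\leq d .
\]
So equality holds throughout, the listed operators form a basis, and restriction
is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The operators depend only on $(a,b)$, so we are free to choose $c$. Let $c=0$ and
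$b=-2j$, and assume first that $a\notin-2\N$. By Theorem~\ref{thm:B} and
Lemma~\ref{lem:der}, $A^{(1)}$ is a multiple of $A$. We find the factor by
evaluating on $f_0=r^{-a}$. By \eqref{eq:dir} we have
$Af_0(e_1)=1/\Gamma(\frac a2)\neq0$, while
\[
A^{(1)}f_0(e_1)=\partial_t^{2j}(1+t^2)^{-\frac a2}\big|_{t=0}
=(-1)^j\frac{(2j)!}{j!}\,\frac{\Gamma(\frac a2+j)}{\Gamma(\frac a2)} .
\]
Since $\frac a2+j=\frac{a-b}2$, the first formula follows. Both of its sides are
entire in $a$, so it holds for all $a$. For $b=a+2N$ the same argument applies to
$A^{(2)}$, with $N$ in place of $j$ and $\frac a2+N=\frac b2$.

Now let $n=2$. For $(b,c)=(1,0)$ both (I) and (III) hold, and
Proposition~\ref{prop:D} gives $A=D=\pi^{-1/2}C$. For $(b,c)=(0,-1)$ both (II)
and (III) hold, and it gives $\pi^{-1}B=D=\pi^{-1/2}C$.
\end{proof}

\begin{remark}\label{rem:On}
Our space $H^\alg(\lambda,\nu)$ is the space of homomorphisms of Harish-Chandra
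modules, which is the one classified in \cite{FW}. In the introduction of the
arXiv version of \cite{FW} it is first described by equivariance under
$\glf(n,\R)$ alone. For $n\geq3$ the two definitions agree. Indeed, a
$\glf(n,\R)$-map commutes with $\SO(n)$. Both modules are direct sums of spaces
of spherical harmonics on $\R^n$, and these are irreducible and pairwise
inequivalent under $\SO(n)$ as well as $\Orm(n)$. Hence the map commutes with
$\Orm(n)$.

For $n=2$ equivariance under $\Orm(2)$ has to be imposed. Take $(a,b,c)=(0,2,1)$
and $Ef(y)=|y|^{-2}(y_1\partial_2-y_2\partial_1)f(y,0)$. The differential of
$y\mapsto f(y,0)$ is $Ef\cdot(y_1\,dy_2-y_2\,dy_1)$, so
$E(f\circ h)=\det h\cdot(Ef)\circ h$. Thus $E:I_0^\alg\to J_2^\alg$ is a non-zero
$\glf(2,\R)$-map that anticommutes with reflections, and it does not come from
$H^\infty(\lambda,\nu)$.
\end{remark}

\appendix

\section{Homogeneous distributions on the line}\label{app}

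We quote the following from \cite[Chapter I, \S3.5]{GS}. The locally integrable
functions $\chi_z(t)=|t|^{z-1}/\Gamma(\frac z2)$, $\Re z>0$, extend to an entire
family of distributions on $\R$, and
\[
\chi_{-2j}=(-1)^j\frac{j!}{(2j)!}\,\delta^{(2j)}\qquad(j\in\N).
\]
In particular $\chi_0=\delta$. Also $\chi_1=\pi^{-1/2}$, directly from the
definition. For $q\in\R^\times$ and a test function $\phi$, the identity
$\langle\chi_z,\phi(q\,\cdot)\rangle=|q|^{-z}\langle\chi_z,\phi\rangle$ is a
change of variables when $\Re z>0$, and it holds for all $z$ by continuation.

\end{document}
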